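\documentclass[10pt,a4paper,twoside]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{exe}{Example}
\theoremstyle{remark}
\newtheorem{rk}{Remark}[section]

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HF}[1]{\mathcal{H}_{\mathbb{F}_{#1},g}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Pst}{P^{\mathrm{st}}}
\newcommand{\sqf}{\mathrm{sf}}

\title[Hyperelliptic curves on Hirzebruch surfaces via branch points]
{Stable cohomology of hyperelliptic curves on Hirzebruch surfaces via branch points}
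\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bergstr\"om and Zheng on the stable
cohomology of moduli spaces of hyperelliptic curves on a Hirzebruch surface, with a
larger stable range. The proof compares these spaces with a finite quotient of the
product of $\M_{0,2g+2}$ and an explicit variety.
\end{abstract}
\maketitle

\section{Introduction}
This article concerns the moduli space $\HF{n}$ of smooth complex curves of class
$2[E_n]+(g+n+1)[F_n]$ on the Hirzebruch surface $\mathbb{F}_n$, where $E_n$ is a
section of self-intersection $-n$ and $F_n$ is a fibre of the ruling. Such curves are
hyperelliptic of genus $g$. In \cite[Theorem 1.1]{BZ}, Bergstr\"om and Zheng showed that
the rational cohomology of $\HF{n}$ stabilises as $g$ grows, and they expressed the
limit through the cohomology of the spaces $\M_{0,r}$. Our purpose is to prove their
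theorem by a more elementary argument.

The proof in \cite{BZ} uses the method of Gorinov and Vassiliev, as did the treatment
of trigonal curves in \cite{Zhe}. One classifies configurations of singular points,
builds a simplicial resolution of the discriminant, and proves that the resulting
spectral sequence degenerates by constructing product maps on the resolution. A further
argument is then needed to divide by the group. The spaces $\HF{n}$ can also be fibred
over the moduli space of abstract hyperelliptic curves, a point of view that Salter
\cite{Sal} has used to study fundamental groups. For cohomology it leads to theta
divisors and twisted coefficients, the subjects of \cite{Nak} and \cite{BDPW}. We will
not need the results of any of these papers.

Our proof rests on one observation. A curve in our linear system has an equation
$\alpha z^2+\beta z+\gamma=0$, where $\alpha,\beta,\gamma$ are binary forms. In a range of
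degrees, no rational cohomology is lost if one remembers only the discriminant
$\delta=\beta^2-4\alpha\gamma$ and the $1$-jets of $\alpha$ at the $2g+2$ roots of $\delta$. The
sole constraint on these jets is that none of them is zero. The moduli space of such
data is a finite quotient of a product, so its cohomology is given by the K\"unneth
formula. There is no discriminant to resolve, and there are no differentials to
determine.

To state the result we adopt the notation of \cite{BZ}. Cohomology has rational
coefficients unless others are indicated, and $\LL$ is the class of $\Q(-1)$ in the
Grothendieck group of mixed Hodge structures. We put $P_X(t)=\sum_i[H^i(X)]t^i$. When
$\Sy_r$ acts on $X$, we write $P_X^{\Sy_r}(t)$ for the equivariant version, whose
coefficients are symmetric functions of degree $r$. The Schur functions are denoted by
$s_\lambda$ and the Hall inner product by $\langle\cdot,\cdot\rangle$. Finally, put
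\[
\Pst(t):=1+\frac{\sum_{k_1+k_2+h\geq3}\LL^{2k_1+k_2+3h}\,t^{3k_1+k_2+4h}\,
\bigl\langle P^{\Sy_{k_1+k_2+h}}_{\M_{0,k_1+k_2+h}}(t),\,s_{1^{k_1}}s_{1^{k_2}}s_h\bigr\rangle}
{(1+\LL t)(1+\LL^2t^3)},
\]
where $k_1,k_2,h$ run over non-negative integers.

\begin{theo}\label{mainTheo}
Let $g\geq2$ and $0\leq n\leq g+1$. In all degrees
\[
i\leq\min\bigl\{g,\tfrac32(g+1-n)\bigr\},
\]
the polynomial $P_{\HF{n}}(t)$ agrees with $\Pst(t)$ if $n=0$, and with
$(1+\LL t^2)\Pst(t)$ if $n>0$. In the same degrees, the mixed Hodge structure
$H^i(\HF{n})$ is a direct sum of Tate-Hodge structures.
\end{theo}

The theorem of Bergstr\"om and Zheng is this statement for $i\leq\frac{g-n+2}{2}$. Every
such integer $i$ lies in the range above.

\begin{exe}
The series begins $\Pst(t)=1+\LL^6t^8+\LL^7t^9+\cdots$, see \cite[Example 1]{BZ}. Thus
$H^8(\HF{0})\cong\Q(-6)$ for all $g\geq8$, where the original range required $g\geq14$.
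\end{exe}

Several ingredients of the proof come from elsewhere. Viewing $\beta$ as a square root of
$\delta$ modulo $\alpha$ goes back to Jacobi, see \cite[Chapter IIIa]{Mum}, and is used in
\cite[Section 5.1]{BZ} to relate $\HF{n}$ to pointed curves. Lemma~\ref{lem-vanish} is a
topological form of the cancellation in quadratic character sums that underlies the
point counts of \cite{Ber}, and its proof uses Arnol'd's stratification of polynomials
by their square factors \cite{Arn}. Replacing a section by its jets is in the spirit of
the $h$-principle of \cite{Aum}. Reading off a limit from an Euler product is familiar
from \cite{CEF} and \cite{VW}.

The paper is organised as follows. Section~\ref{sec-moduli} recalls the moduli spaces,
and Section~\ref{sec-method} contains two standard lemmas for comparing cohomology. In
Sections~\ref{sec-vanish} and~\ref{sec-forget} we pass from $(\alpha,\beta,\gamma)$ to
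$(\alpha,\delta)$, and in Section~\ref{sec-jets} from $\alpha$ to its jets.
Section~\ref{sec-model} computes the cohomology of the resulting space.
Section~\ref{sec-series} identifies the answer with $\Pst(t)$ and concludes the proof.

\section{The moduli spaces of embedded hyperelliptic curves}\label{sec-moduli}
Throughout the paper we put
\[
l:=g+1-n,\qquad N:=2g+2.
\]
Let $V_d$ be the space of complex binary forms of degree $d$, with $V_{-1}=0$. A form is
\emph{square-free} if it is non-zero and its roots in $\PP^1$ are distinct. The sections
of $\mathcal{O}(2E_n+(g+n+1)F_n)$ are the polynomials $\alpha z^2+\beta z+\gamma$ with
$(\alpha,\beta,\gamma)\in V_l\times V_{g+1}\times V_{N-l}$. The smooth ones form the open set
\[
H:=\{(\alpha,\beta,\gamma)\mid\delta:=\beta^2-4\alpha\gamma\in V_N\text{ is square-free}\}.
\]
Indeed, away from the common roots of $\alpha,\beta,\gamma$ the curve is locally given by
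$w^2=\delta$. Over a common root the curve is singular, and $\delta$ has a multiple root.

By definition, $\HF{n}$ is the quotient stack $[H/G_n]$. For $n>0$, the group $G_n$
consists of the linear substitutions in the two variables of the forms, combined with
$z\mapsto cz+\epsilon$ for $c\in\C^*$ and $\epsilon\in V_n$. The group $G_0$ is isogenous to
$\C^*\times\SL_2\times\SL_2$, which acts by scalars and on the two factors of
$\mathbb{F}_0=\PP^1\times\PP^1$. An isogeny does not change the rational cohomology of a
quotient stack. We may therefore take $G_0=\SL_2\times\GL_2$, with $\SL_2$ acting on
$(\alpha,\beta,\gamma)$ as on the coefficients of a binary quadratic form, and $\GL_2$ acting
by substitution.

\begin{defin}
Let $K=\C^*\times\GL_2\subset G_n$ be the subgroup given by $\epsilon=0$ if $n>0$, and by the
diagonal torus of $\SL_2$ if $n=0$.
\end{defin}

A central element $(c,\lambda I)$ of $K$ multiplies $\alpha$ by $c^2\lambda^l$. It multiplies
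$\delta$ by $c^2\lambda^N$ if $n>0$, and by $\lambda^N$ if $n=0$. Since $l<N$, in both cases
\emph{the centre of $K$ maps, with finite kernel, onto the group $(\C^*)^2$ of
independent rescalings of $\alpha$ and $\delta$.}

\begin{lem}\label{lem-K}
As a mixed Hodge structure, $H^i([H/K])$ is isomorphic to $H^i(\HF{n})$ if $n>0$, and to
$H^i(\HF{0})\oplus H^{i-2}(\HF{0})(-1)$ if $n=0$.
\end{lem}
\begin{proof}
The map $[H/K]\to[H/G_n]$ is a bundle with fibre $G_n/K$. For $n>0$ this is an affine
space. For $n=0$ it is $\SL_2/\C^*$, and the map is an affine line bundle followed by the
projectivisation of a vector bundle of rank two.
\end{proof}

\section{The comparison method}\label{sec-method}
\begin{defin}
A map $f:X\to Y$ is an \emph{$m$-equivalence} if $f^*:H^i(Y)\to H^i(X)$ is bijective for
$i\leq m$ and injective for $i=m+1$.
\end{defin}

A composite of $m$-equivalences is an $m$-equivalence. By the Leray spectral sequence,
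so is a map of fibre bundles over a common base that is an $m$-equivalence on each
fibre. In particular, a $K$-equivariant $m$-equivalence $X\to Y$ induces an
$m$-equivalence $[X/K]\to[Y/K]$.

\begin{lem}\label{lem-gysin}
Let $f:X\to Y$ be a morphism of smooth varieties which is transverse to a smooth closed
subvariety $Z\subset Y$ of codimension $c$. Let $f_Z$ and $f_U$ be the restrictions of $f$
over $Z$ and over $U=Y\setminus Z$.
\begin{enumerate}
\item If $f_U$ is an $m$-equivalence and $f_Z$ is an $(m-2c)$-equivalence, then $f$ is an
$m$-equivalence.
\item If $f$ is an $m$-equivalence and $f_Z$ is an $(m-2c+1)$-equivalence, then $f_U$ is
an $m$-equivalence.
\end{enumerate}
\end{lem}
\begin{proof}
By transversality, $f^*$ maps the Gysin sequence
\[
\cdots\to H^{i-2c}(Z)\to H^i(Y)\to H^i(U)\to H^{i-2c+1}(Z)\to\cdots
\]
to that of $f^{-1}(Z)\subset X$. Both claims follow from the four lemma.
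\end{proof}

\begin{lem}\label{lem-fibre}
Let $X\to A$ and $Y\to A$ be smooth morphisms to a smooth variety, and let $f:X\to Y$ be a
morphism over $A$. If $f_a:X_a\to Y_a$ is an $m$-equivalence for every $a\in A$, then $f$ is
an $m$-equivalence.
\end{lem}
\begin{proof}
Any morphism of complex varieties is a topological fibre bundle over a dense Zariski
open subset of its target \cite[Corollaire 5.1]{Ver}. Hence there are closed subsets
$A=A_0\supset\dots\supset A_r=\emptyset$ such that each $A_j\setminus A_{j+1}$ is smooth and
connected, and $X$ and $Y$ are fibre bundles over it. Over each of these strata $f$ is an
$m$-equivalence. Since $X\to A$ is a submersion, $f$ is transverse to the preimage in $Y$
of each stratum. Lemma~\ref{lem-gysin}(1) now shows, by induction on $j$, that $f$ is an
$m$-equivalence over $A\setminus A_j$.
\end{proof}

\section{Application of the comparison method}\label{sec-appl}
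For $b\in\PP^1$, let $J_b\cong\C^2$ be the space of $1$-jets at $b$ of sections of
$\mathcal{O}(l)$, and let $j_b:V_l\to J_b$ be the natural map. Thus $j_b\alpha=0$ exactly when
$\alpha$ vanishes to order at least two at $b$.

\begin{defin}
With $\delta$ ranging over the square-free forms in $V_N$, we put
\begin{align*}
B&:=\{(\alpha,\delta)\mid\alpha\in V_l,\ j_b\alpha\neq0\text{ for every root }b\text{ of }\delta\},\\
J&:=\{((\xi_b)_b,\delta)\mid\xi_b\in J_b\setminus0\text{ for every root }b\text{ of }\delta\}.
\end{align*}
\end{defin}

The variety $B$ is open in $(V_l\setminus0)\times V_N$, and $J$ is open in a vector bundle
over the space of square-free forms. If $\delta=\beta^2-4\alpha\gamma$ vanishes at $b$ and
$j_b\alpha=0$, then $\beta(b)=0$, so $b$ is a multiple root of $\delta$. We therefore have
$K$-equivariant morphisms
\[
H\xrightarrow{\ \phi\ }B\xrightarrow{\ \psi\ }J,\qquad
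(\alpha,\beta,\gamma)\mapsto(\alpha,\delta)\mapsto((j_b\alpha)_b,\delta).
\]

\subsection{Square-free polynomials with twisted coefficients}\label{sec-vanish}
Let $T\subset S\subset\C$ be finite sets with $T\neq\emptyset$. Let $D_k$ be the space of monic
polynomials of degree $k$ with no root in $S$, and let $D_k^{\sqf}$ be the subspace of
square-free ones. On $D_k$ we have the rank one local system $\mathcal{L}$ of square roots
of the function $p\mapsto\prod_{a\in T}p(a)$.

\begin{lem}\label{lem-vanish}
We have $H^i_c(D_k^{\sqf};\mathcal{L})=0$ for $i>3k/2$.
\end{lem}
\begin{proof}
On the curve $D_1=\C\setminus S$ the system $\mathcal{L}$ is non-trivial, so
$H_c^2(D_1;\mathcal{L})=0$. Multiplication $D_1^k\to D_k$ is the quotient by $\Sy_k$, and it
pulls $\mathcal{L}$ back to $\mathcal{L}^{\boxtimes k}$. By transfer and the K\"unneth formula,
$H^i_c(D_k;\mathcal{L})=0$ for $i>k$.

We now use induction on $k$. Each element of $D_k$ is uniquely of the form $p\rho^2$ with
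$p,\rho$ monic and $p$ square-free. This stratifies $D_k\setminus D_k^{\sqf}$ by the spaces
$D^{\sqf}_{k-2e}\times D_e$ with $e\geq1$, on which $\mathcal{L}$ restricts to
$\mathcal{L}\boxtimes\Q$. The compactly supported cohomology of such a stratum vanishes above
degree $\frac32(k-2e)+2e\leq\frac32k-1$. The lemma follows from the exact sequence
\[
H_c^{i-1}(D_k\setminus D_k^{\sqf};\mathcal{L})\to H_c^i(D_k^{\sqf};\mathcal{L})\to H^i_c(D_k;\mathcal{L}).\qedhere
\]
\end{proof}

\subsection{Forgetting the square root}\label{sec-forget}
\begin{prop}\label{prop-phi}
The map $\phi:H\to B$ is a $g$-equivalence.
\end{prop}
\begin{proof}
Both $H$ and $B$ are smooth over $V_l\setminus0$. By Lemma~\ref{lem-fibre}, we may fix
$\alpha\neq0$ and consider the map of fibres $H_\alpha\to B_\alpha$. Let $a_1,\dots,a_r$ be the
distinct roots of $\alpha$, with multiplicities $e_1,\dots,e_r$. We choose representatives
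of them in $\C^2$, so that forms can be evaluated there. Then $B_\alpha$ consists of the
square-free $\delta$ such that $\delta(a_j)\neq0$ whenever $e_j\geq2$. Put
\[
\widetilde B_\alpha:=\{(\delta,w)\in B_\alpha\times\C^r\mid w_j^2=\delta(a_j)\text{ for all }j\}.
\]
This variety is smooth of dimension $N+1$, because evaluation $V_N\to\C^r$ is surjective.
The map $H_\alpha\to B_\alpha$ factors through $\widetilde B_\alpha$ by $w_j=\beta(a_j)$.

A point of $H_\alpha$ over $(\delta,w)$ is the same as a form $\beta\in V_{g+1}$ with
$\beta(a_j)=w_j$ for all $j$ and $\beta^2\equiv\delta$ modulo $\alpha$. These conditions say
exactly that the first $e_j$ Taylor coefficients of $\beta$ at $a_j$ take prescribed values,
which are regular functions of $(\delta,w)$. This is clear if $e_j=1$. If $e_j\geq2$, then
$w_j\neq0$, and the values are the Taylor coefficients of the branch of $\sqrt\delta$ through
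$w_j$. Since $\sum e_j=l\leq g+1$, interpolation gives
$H_\alpha\cong\widetilde B_\alpha\times\C^{g+2-l}$.

It remains to treat $\widetilde B_\alpha\to B_\alpha$. This is the quotient by the group
$\{\pm1\}^r$ of sign changes of the $w_j$, so $H^\bullet(B_\alpha)$ is the invariant part of
$H^\bullet(\widetilde B_\alpha)$. For a non-empty $I\subset\{1,\dots,r\}$, let $\chi_I$ be the
product of the signs indexed by $I$. We must show that $\chi_I$ does not occur in
$H^i(\widetilde B_\alpha)$ for $i\leq g$, that is, for $i<N/2$. By Poincar\'e duality, this
means that
\begin{equation}\label{eq-chi}
H_c^i(\widetilde B_\alpha)^{\chi_I}=0\qquad\text{for }i>3N/2+2.
\end{equation}
If $\delta(a_j)=0$ for some $j\in I$, then the $j$-th sign change fixes every point over
$\delta$. The $\chi_I$-part of the direct image of $\Q$ on $B_\alpha$ is therefore the extension
by zero of a sheaf on
\[
U:=\{\delta\in B_\alpha\mid\delta(a_j)\neq0\text{ for all }j\in I\},
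\]
namely the local system $\mathcal{L}_I$ of square roots of $\prod_{j\in I}\delta(a_j)$. So the
group in \eqref{eq-chi} is $H^i_c(U;\mathcal{L}_I)$.

Choose a coordinate on $\PP^1$ in which one of the $a_j$ with $j\in I$ is $\infty$. Let $T$
consist of the other $a_j$ with $j\in I$, and let $S$ be the union of $T$ and the finite
multiple roots of $\alpha$. Writing $\delta=cp$ with $p$ monic, we get
$U\cong\C^*\times D_N^{\sqf}$. Under this isomorphism $\mathcal{L}_I=\mathcal{L}'\boxtimes\mathcal{L}$,
where $\mathcal{L}'$ is the system of square roots of $c^{|I|}$. If $T$ is empty, then
$\mathcal{L}'$ is non-trivial on $\C^*$ and all cohomology vanishes. Otherwise \eqref{eq-chi}
follows from Lemma~\ref{lem-vanish} and the K\"unneth formula.
\end{proof}

\subsection{Jets at the branch points}\label{sec-jets}
\begin{prop}\label{prop-psi}
The map $\psi:B\to J$ is a $\lfloor3l/2\rfloor$-equivalence.
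\end{prop}
\begin{proof}
Both $B$ and $J$ are smooth over the space of square-free forms $\delta$. By
Lemma~\ref{lem-fibre}, it suffices to show that for all $l\geq-1$ and all distinct points
$b_1,\dots,b_k\in\PP^1$, the jet map
\[
\psi_{l,k}:W_{l,k}:=\{\alpha\in V_l\mid j_{b_1}\alpha\neq0,\dots,j_{b_k}\alpha\neq0\}
\longrightarrow\prod_{i\leq k}(J_{b_i}\setminus0)
\]
is a $\lfloor3l/2\rfloor$-equivalence. We use induction on $k$. For $k=0$ both sides are
contractible. For $l=-1$ the claim is vacuous. For $l=0$ it holds because the source is
non-empty and connected, and the target is simply connected.

Let $k,l\geq1$, and consider
\[
f=(\psi_{l,k-1},j_{b_k}):W_{l,k-1}\longrightarrow\prod_{i<k}(J_{b_i}\setminus0)\times J_{b_k}.
\]
By induction $f$ is a $\lfloor3l/2\rfloor$-equivalence. Since $j_{b_k}:V_l\to J_{b_k}$ is
surjective, $f$ is transverse to the subvariety $Z$, of codimension two, on which the
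last component is zero. Division by the square of a linear form vanishing at $b_k$
identifies $f_Z$ with $\psi_{l-2,k-1}$, which by induction is a
$(\lfloor3l/2\rfloor-3)$-equivalence. Over the complement of $Z$ the map $f$ is
$\psi_{l,k}$, and Lemma~\ref{lem-gysin}(2) applies.
\end{proof}

\subsection{The cohomology of the space of jets}\label{sec-model}
Recall that $H^j(\M_{0,r})$ is a direct sum of copies of $\Q(-j)$, since $\M_{0,r}$ is the
complement of an affine hyperplane arrangement, see \cite[Section 3]{Get}. Define
\[
R_N(t):=\frac1{1+\LL^2t^3}\sum_{k=0}^N(\LL^2t^3)^k\,
\bigl\langle P^{\Sy_N}_{\M_{0,N}}(t),\,s_{1^k}s_{N-k}\bigr\rangle.
\]

\begin{prop}\label{prop-model}
Every $H^i([J/K])$ is a direct sum of Tate-Hodge structures, and
\[
P_{[J/K]}(t)=(1+\LL t^2)R_N(t).
\]
\end{prop}
\begin{proof}
Put $Q:=(\C^2\setminus0)^N/\C^*$, where $\C^*$ acts by scalars. Dividing $J$ by the centre
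of $K$ leaves the set of roots of $\delta$, together with the $N$ jets up to a common
scalar. If we order the roots, then we can divide by $\PGL_2$ by placing the first three
at $0,1,\infty$, and Taylor coefficients identify each $J_b$ with $\C^2$. Thus $[J/K]$ has
finite stabilisers and coarse space $(\M_{0,N}\times Q)/\Sy_N$, so that
\[
H^\bullet([J/K])=H^\bullet(\M_{0,N}\times Q)^{\Sy_N}.
\]
A permutation acts on $\M_{0,N}$ as usual. It maps one fibre $Q$ to another by permuting
the $N$ factors and changing the basis in each. As $\GL_2^N$ is connected, the changes of
basis act trivially on $H^\bullet(Q)$. Hence the graded pieces of the Leray filtration on
$H^\bullet(\M_{0,N}\times Q)$ form the representation
$H^\bullet(\M_{0,N})\otimes H^\bullet(Q)$, with the diagonal action.

The first factor gives a fibre bundle $Q\to\PP^1$ with fibre $(\C^2\setminus0)^{N-1}$. The
cohomology of this fibre is an exterior algebra on classes of degree three, and these
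extend to $Q$ because the fibre has no $H^2$. By the Leray-Hirsch theorem,
\[
H^\bullet(Q)\cong H^\bullet(\PP^1)\otimes\textstyle\bigwedge^\bullet H^3(Q).
\]
Now take the Gysin sequence of the $\C^*$-bundle $(\C^2\setminus0)^N\to Q$. It shows that
$H^2(Q)$ is spanned by the Euler class, which is $\Sy_N$-invariant. It also gives an
equivariant exact sequence
\[
0\to H^3(Q)\to\Q(-2)^N\to\Q(-2)\to0,
\]
with the permutation representation in the middle. The $k$-th exterior power of the
permutation representation has characteristic $s_{1^k}s_{N-k}$, and so
\[
P_Q^{\Sy_N}(t)=\frac{1+\LL t^2}{1+\LL^2t^3}\sum_{k=0}^N(\LL^2t^3)^k\,s_{1^k}s_{N-k}.
\]
Taking invariants gives the formula. Finally, $H^i(\M_{0,N}\times Q)$ is a direct sum of
Tate-Hodge structures by the K\"unneth formula, and hence so is each of its substructures.
\end{proof}

\subsection{The generating series}\label{sec-series}
It remains to compare $R_N$ with $\Pst$. Put $u:=-\LL t$ and $v:=-\LL^2t^3$, and let $p_d$
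be the $d$-th power sum. Define
\[
\Phi:=\prod_{d\geq1}(1+u^dp_d)^{m_d},\qquad m_d:=\frac1d\sum_{e\mid d}\mu(d/e)(u^{-e}+1).
\]
The exponent $m_d$ counts the closed points of degree $d$ on the projective line over a
field with $1/u$ elements, and accordingly $\prod_d(1-y^d)^{m_d}=(1-y)(1-y/u)$. Let $\Phi_r$
be the part of $\Phi$ of degree $r$ as a symmetric function. Then
\begin{equation}\label{eq-getzler}
\Phi_0=1,\quad\Phi_1=(1+u)s_1,\quad\Phi_2=s_2+us_{1^2},\quad
\Phi_r=(1-u^2)P^{\Sy_r}_{\M_{0,r}}(t)\ \text{ for }r\geq3.
\end{equation}
The first three equalities follow by expanding the product. The last is the known
formula for the characters of $H^\bullet(\M_{0,r})$, see \cite[Section 5]{Get} or
\cite[Theorem 2.9]{KL}. In particular, each $\Phi_r$ is a polynomial in $u$.

\begin{prop}\label{prop-series}
We have $R_N(t)\equiv\Pst(t)$ modulo $t^{g+2}$.
\end{prop}
\begin{proof}
Let $x$ be a further variable. For $f\in\mathbf{Z}[u,v,x]$, write $F[f]$ for the result of
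the substitution $p_d\mapsto f(u^d,v^d,x^d)$ in a symmetric function $F$, whose coefficients
are left unchanged. If $F$ has degree $r$ and $a,b,c$ are monomials, then the Cauchy
identity \cite[I.4]{Mac} gives
\[
F[c-a-b]=\sum_{k_1+k_2+h=r}(-a)^{k_1}(-b)^{k_2}c^h\,\langle F,s_{1^{k_1}}s_{1^{k_2}}s_h\rangle,
\]
and likewise with $b$ omitted. Together with \eqref{eq-getzler}, this shows that
\begin{equation}\label{eq-R}
\Phi_N[1-v]=(1-u^2)(1-v)R_N(t).
\end{equation}
Next take $f=uv-v-u$. By the same identity, $\sum_{r\geq3}\Phi_r[f]$ is $1-u^2$ times the
numerator in the definition of $\Pst$. The denominator there is $(1-u)(1-v)$. Moreover,
\[
s_2[f]=uv(1-u)(1-v),\qquad s_{1^2}[f]=u^2+uv+v^2-uv(u+v),
\]
so that $1+\Phi_1[f]+\Phi_2[f]=(1-u^2)(1-u)(1-v)$. Therefore
\begin{equation}\label{eq-P}
\Phi[uv-v-u]=(1-u^2)(1-u)(1-v)\Pst(t).
\end{equation}

The two series are linked by the identity
\[
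(1-ux)\bigl(1+ux(1-v)\bigr)=1+u(uvx^2-vx-ux^2).
\]
Applied to each factor of the product defining $\Phi$, it gives
$\Phi[-x]\,\Phi[x(1-v)]=\Phi[uvx^2-vx-ux^2]$. Since $\Phi[-x]=(1-ux)(1-x)$, we obtain
\[
(1-x)\sum_{r\geq0}\Phi_r[1-v]\,x^r=\frac{\Phi[uvx^2-vx-ux^2]}{1-ux}=:\sum_{a\geq0}C_ax^a.
\]
In each of the monomials $uvx^2$, $vx$, $ux^2$ and $ux$, the degree in $t$ is at least half
the degree in $x$. Hence $C_a$ is divisible by $t^{\lceil a/2\rceil}$, and so by $t^{g+2}$ when
$a>N$. It follows that
\[
\Phi_N[1-v]=\sum_{a\leq N}C_a\equiv\sum_{a\geq0}C_a=\frac{\Phi[uv-v-u]}{1-u}\pmod{t^{g+2}}.
\]
Comparing with \eqref{eq-R} and \eqref{eq-P} proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainTheo}]
Put $m=\min\{g,\lfloor3l/2\rfloor\}$. By Propositions~\ref{prop-phi} and~\ref{prop-psi}, the
$K$-equivariant morphism $\psi\circ\phi:H\to J$ is an $m$-equivalence. It therefore induces
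isomorphisms of mixed Hodge structures $H^i([J/K])\cong H^i([H/K])$ for $i\leq m$. By
Propositions~\ref{prop-model} and~\ref{prop-series}, these groups are direct sums of
Tate-Hodge structures, and $P_{[H/K]}(t)$ agrees with $(1+\LL t^2)\Pst(t)$ up to degree $m$.

For $n>0$ this is the theorem, by Lemma~\ref{lem-K}. For $n=0$, the same lemma shows that
$H^i(\HF{0})$ is a direct summand of $H^i([H/K])$ and that
$P_{[H/K]}(t)=(1+\LL t^2)P_{\HF{0}}(t)$. Cancelling the factor $1+\LL t^2$ completes the proof.
\end{proof}

\begin{rk}
The exterior powers of $H^3(Q)$ are the irreducible representations of $\Sy_N$ indexed by
hooks. The proof thus gives a second formula for the stable cohomology: up to degree $g$,
\[
P_{\HF{0}}(t)=\sum_{k=0}^{2g+1}(\LL^2t^3)^k\,
\bigl\langle P^{\Sy_{2g+2}}_{\M_{0,2g+2}}(t),\,s_{(2g+2-k,1^k)}\bigr\rangle.
\]
\end{rk}

\end{document}
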